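\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{splitting}[theorem]{Splitting Lemma}
\newtheorem{cancellation}[theorem]{Cancellation}
\newtheorem{uftc}[theorem]{Hereditary Compositive Unique Factorisation Theorem}
\newtheorem{ufta}[theorem]{Additive Induced-Hereditary Unique Factorisation Theorem}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\LL}{\mathbb L}
\newcommand{\La}{\mathbb L^{a}}
\newcommand{\Lc}{\mathbb L^{c}}
\newcommand{\gen}[1]{\langle #1\rangle}

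\title{A Short Proof of Unique Factorisation for\\
Additive Induced-Hereditary Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The product $\cA\circ\cB$ of two graph properties consists of the
graphs whose vertices can be coloured red and blue so that the red
vertices induce a graph in $\cA$ and the blue ones a graph in $\cB$.
Farrugia and Richter, completing work of Mih\'ok, Semani\v{s}in and
Vasky, proved that an additive induced-hereditary property $\cP$ is a
product of irreducible ones in exactly one way, with $dec(\cP)$
factors. We give a short, self-contained proof of this theorem and of
its counterpart for hereditary compositive properties. Uniquely
decomposable graphs are not needed: by colouring one countable graph we
split any inclusion $\cA\circ\cB\subseteq\cC\circ\cD$ into four pieces,
and cancellation and uniqueness follow in a few lines. We also show
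that if a non-trivial additive hereditary property is a product of
hereditary properties, then these are additive.
\end{abstract}

\section{Introduction}

Graphs are simple, and are finite unless we call them countable. By a
\emph{property} we mean a set of finite graphs that is closed under
isomorphism and contains the null graph $K_0$. The \emph{trivial}
properties are $\cE=\{K_0\}$ and the set $\cU$ of all graphs.

A property closed under subgraphs is \emph{hereditary}, one closed
under induced subgraphs is \emph{induced-hereditary}, and one closed
under disjoint unions is \emph{additive}. A hereditary property is
\emph{compositive} if any two of its graphs are subgraphs of a third.
We write $\La$ for the class of additive induced-hereditary properties,
$\Lc$ for the class of hereditary compositive properties, and $\LL$ for
either one of them.

A graph $G$ lies in the \emph{product} $\cP_1\circ\cdots\circ\cP_n$
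when $V(G)$ can be partitioned into sets $V_1,\dots,V_n$, empty sets
being allowed, with $G[V_i]\in\cP_i$ for each $i$. The product is
commutative and associative, preserves inclusions, and has identity
$\cE$. In particular, it contains each of its factors. A non-trivial
member of $\LL$ is \emph{irreducible} if it is not the product of two
non-trivial members of $\LL$.

Mih\'ok, Semani\v{s}in and Vasky~\cite{MSV} factorised an additive
hereditary property $\cP$ into $dc(\cP)$ irreducible properties, and
Mih\'ok~\cite{M} factorised a property $\cP\in\La$ into $dec(\cP)$
irreducible properties; both numbers are defined below. Farrugia and
Richter~\cite[Theorems 3.5 and 5.6]{FR} proved that factorisation into
irreducibles is unique, in $\Lc$ and in $\La$. For $\La$ they extend
Mih\'ok's iterated construction of uniquely decomposable graphs, and
then build two sequences of such graphs, one to compare factorisations
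of length $dec(\cP)$ and one to exclude other lengths. The later proof
of Arkit et al.~\cite{AFMSV}, which also covers hypergraphs, rests on
the same construction. So, to our knowledge, does the treatment by
formal concept analysis in~\cite{MS}.

In~\cite{FR} cancellation is a consequence of unique factorisation.
Here it comes first, and the proof runs as it does for integers. If
$ab=cd$ in positive integers, we can write
\[ a=a_1a_2,\qquad b=b_1b_2,\qquad c=a_1b_1,\qquad d=a_2b_2, \]
and so an irreducible $a$ divides $c$ or $d$. This is the familiar
Riesz refinement property (see~\cite{AG}). Our main observation is that
its analogue for \emph{inclusions} of properties,
Lemma~\ref{split}, has a direct proof, and implies cancellation by a
short induction.

Several ingredients have earlier sources. Generating chains and
countable generating graphs go back to Scheinerman~\cite{S}. Building
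factors along a chain, as in Theorem~\ref{exist}, is an approach
suggested by Geelen and carried out in~\cite{FRS}. The nearest
precursor of Lemma~\ref{split} is Construction~2 of
\cite[Section~4]{FR}, adapted from~\cite{M}, which intersects two
decompositions of a graph and adds edges between its copies to rule out
an unwanted one. The Claim in Section~\ref{sec-add} adapts the standard
proof that, in any finite partition of the countable random graph, some
part is again the random graph~\cite{C}.

Section~\ref{sec-def} contains the definitions and a short proof that
factorisations exist. Section~\ref{sec-comp} derives uniqueness from
Lemma~\ref{split} and proves that lemma for $\Lc$;
Section~\ref{sec-add} proves it for $\La$. Some consequences are
collected in Section~\ref{sec-rel}. The only result we use without
proof is K\"onig's Infinity Lemma~\cite{D}: given non-empty finite sets
$S_0,S_1,\dots$ and maps $S_{t+1}\to S_t$, there are elements
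$s_t\in S_t$ with $s_{t+1}\mapsto s_t$ for all $t$.

\section{Definitions and results from \cite{M} and \cite{MSV}}
\label{sec-def}

We treat the two classes together. Let $G\preceq H$ mean that $G$ is an
induced subgraph of $H$ when $\LL=\La$, and a subgraph of $H$ when
$\LL=\Lc$. The \emph{join} $G+H$ is the disjoint union of $G$ and $H$
with all edges between them added.

Each class is closed under products: to combine two graphs of a
product, combine their corresponding parts, and for $\Lc$ take the join
of the results. Each class is also closed under unions of increasing
sequences, and all its members except $\cE$ contain $K_1$. A graph $H$
lies in a smallest member $\gen H$ of $\LL$. For $\Lc$ this consists of
the subgraphs of $H$, and for $\La$ of the induced subgraphs of
disjoint unions of copies of $H$.

A \emph{generating chain} for $\cP\in\LL$ is a sequence
$G_0\preceq G_1\preceq\cdots$ in $\cP$, on nested vertex sets, such
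that each $G\in\cP$ satisfies $G\preceq G_t$ for some $t$, up to
isomorphism. Any $G_0\in\cP$ starts such a chain: list $\cP$ as
$H_0,H_1,\dots$, and choose $G_{t+1}\in\cP$ with
$G_t,H_t\preceq G_{t+1}$.

Let $\cP\in\LL$ be non-trivial. A graph $G\in\cP$ is \emph{strict} if
adding one vertex to it, with suitable neighbours, gives a graph
outside $\cP$. Deleting a vertex from a smallest graph outside $\cP$
shows that strict graphs exist. A \emph{decomposition} of $G$ is a
partition $(V_1,\dots,V_d)$ of $V(G)$ into non-empty sets such that
\begin{equation}\label{eq-dec}
\gen{G[V_1]}\circ\cdots\circ\gen{G[V_d]}\subseteq\cP .
\end{equation}
Merging two parts gives another decomposition, since
$\gen{G[V_1\cup V_2]}\subseteq\gen{G[V_1]}\circ\gen{G[V_2]}$. Let
$\delta_\cP(G)$ be the largest number of parts in a decomposition of
$G$, and put
\[ \delta(\cP):=\min\{\delta_\cP(G)\mid G\text{ is strict}\}. \]

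For $\La$, condition~\eqref{eq-dec} says that we stay in $\cP$ if, for
any $k$, we replace each part by $k$ disjoint copies of itself and
choose the edges between different parts arbitrarily. Thus
$\delta(\cP)$ is by definition the number $dec(\cP)$ of~\cite{FR,M}.
For $\Lc$ we identify it in Lemma~\ref{dc}.

\begin{lemma}[{\cite{M,MSV}}]\label{restrict}
If $G$ is strict and $G\preceq H\in\cP$, then $H$ is strict, and every
decomposition of $H$ restricts to a decomposition of $G$ with the same
number of parts.
\end{lemma}

\begin{proof}
Let $F\notin\cP$ be obtained by adding a vertex $z$ to $G$. Adding $z$
to $H$ with the same neighbours also gives a graph outside $\cP$, so
$H$ is strict. A decomposition $(V_1,\dots,V_d)$ of $H$ still
satisfies~\eqref{eq-dec} when restricted to $G$. If some $V_i$ missed
$G$, then using $\{z\}$ as the $i$th part would put $F$ in
$\gen{H[V_1]}\circ\cdots\circ\gen{H[V_d]}\subseteq\cP$.
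\end{proof}

\begin{theorem}[{\cite{M,MSV}}]\label{exist}
A non-trivial $\cP\in\LL$ is a product of $\delta(\cP)$ irreducible
members of $\LL$.
\end{theorem}

\begin{proof}
Put $d=\delta(\cP)$ and take a generating chain with $G_0$ strict.
Every $G_t$ is strict, and so has a decomposition with exactly $d$
parts. By Lemma~\ref{restrict} and K\"onig's Lemma, we can choose these
decompositions $(V_{1,t},\dots,V_{d,t})$ so that each is the
restriction of the next. Let
$\cP_i:=\bigcup_t\gen{G_t[V_{i,t}]}$, an increasing union. This is a
member of $\LL$ containing $K_1$. The product
$\cP_1\circ\cdots\circ\cP_d$ contains every $G_t$, and lies in $\cP$
by~\eqref{eq-dec}, so it equals $\cP$.

Now let $\cP=\cQ_1\circ\cdots\circ\cQ_n$ with each $\cQ_i\in\LL$
non-trivial. Any strict graph $G$ has a partition with
$G[V_i]\in\cQ_i$, and this satisfies~\eqref{eq-dec}. No $V_i$ is empty,
since otherwise any new vertex could be placed there. Hence $n\le d$,
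and so none of the $\cP_i$ can be factorised further.
\end{proof}

Let $\cP\in\Lc$ be non-trivial. A graph of $\cP$ is \emph{maximal} if
no edge can be added to it without leaving $\cP$. Write $c(\cP)$ for
the largest order of a complete graph in $\cP$, and $dc(G)$ for the
largest number of non-null graphs whose join is $G$. The number
$dc(\cP)$ of~\cite{FR,MSV} is the minimum of $dc(G)$ over the maximal
graphs with at least $c(\cP)$ vertices.

\begin{lemma}\label{dc}
For $\LL=\Lc$ we have $\delta(\cP)=dc(\cP)$.
\end{lemma}

\begin{proof}
Here~\eqref{eq-dec} says that $G[V_1]+\cdots+G[V_d]\in\cP$, so
$\delta_\cP(G)=dc(G)$ when $G$ is maximal. By Lemma~\ref{restrict}, the
minimum defining $\delta(\cP)$ is attained by a strict maximal graph.
It remains to see that a maximal graph $G$ is strict exactly when it
has at least $c(\cP)$ vertices. Graphs with fewer vertices are clearly
not strict. Conversely, if $G$ is not strict then $G+K_1\in\cP$. Any
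graph obtained by adding one edge to $G$ is isomorphic to a subgraph of
$G+K_1$, so $G$ is complete, with fewer than $c(\cP)$ vertices.
\end{proof}

Strict graphs and decompositions play no part in the proof of
uniqueness.

\section{Unique factorisation for hereditary compositive properties}
\label{sec-comp}

Uniqueness comes from the next three statements, which hold for both
classes.

\begin{splitting}\label{split}
Let $\cA,\cB\in\LL$, and let $\cC,\cD$ be properties closed downwards
under $\preceq$. If $\cA\circ\cB\subseteq\cC\circ\cD$, then there are
$\cA_1,\cA_2,\cB_1,\cB_2\in\LL$ such that
\[
\cA\subseteq\cA_1\circ\cA_2,\quad
\cB\subseteq\cB_1\circ\cB_2,\quad
\cA_1\circ\cB_1\subseteq\cC,\quad
\cA_2\circ\cB_2\subseteq\cD .
\]
\end{splitting}

\begin{cancellation}\label{cancel}
Let $\cA,\cB,\cC\in\LL$ with $\cB\ne\cU$. If
$\cA\circ\cB\subseteq\cC\circ\cB$, then $\cA\subseteq\cC$.
\end{cancellation}

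\begin{theorem}\label{unique}
Two factorisations of a non-trivial $\cP\in\LL$ into irreducible
members of $\LL$ differ only in the order of their factors.
\end{theorem}

With Theorem~\ref{exist} and Lemma~\ref{dc}, the case $\LL=\Lc$ gives
the following.

\begin{uftc}\label{uft-c}
Every non-trivial $\cP\in\Lc$ is a product of irreducible members of
$\Lc$. The factors are unique up to order, and there are $dc(\cP)$ of
them.
\end{uftc}

We first deduce \ref{cancel} and \ref{unique} from the Splitting Lemma,
for both classes at once.

\begin{proof}[Proof of \ref{cancel}]
We use induction on $f(\cB)$, the least order of a graph not in $\cB$.
Split the inclusion $\cA\circ\cB\subseteq\cC\circ\cB$, taking
$\cD=\cB$. Then
\begin{equation}\label{eq-cancel}
\cA_2\circ\cB_2\subseteq\cB\subseteq\cB_1\circ\cB_2 ,
\end{equation}
and in particular $\cB_2\ne\cU$. We claim that $\cA_2\subseteq\cB_1$.
This is clear if $\cA_2=\cE$. Otherwise $K_1\in\cA_2$, so every graph
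with at most $f(\cB_2)$ vertices lies in
$\cA_2\circ\cB_2\subseteq\cB$. Thus $f(\cB_2)<f(\cB)$, and by induction
we may cancel $\cB_2$ in~\eqref{eq-cancel}, proving the claim. Now
$\cA\subseteq\cA_1\circ\cA_2\subseteq\cA_1\circ\cB_1\subseteq\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Suppose that $\cA\circ\cB=\cC\circ\cD\ne\cU$ in $\LL$, with $\cA$
irreducible, and apply the Splitting Lemma. Then
$\cA\circ\cB\subseteq\cA_1\circ\cA_2\circ\cB_1\circ\cB_2
\subseteq\cC\circ\cD$, so these three products are equal. Therefore
\[
(\cA_1\circ\cA_2)\circ\cB\subseteq\cA\circ\cB
\quad\text{and}\quad
\cC\circ\cD\subseteq(\cA_1\circ\cB_1)\circ\cD .
\]
Cancelling $\cB$ and $\cD$ gives $\cA=\cA_1\circ\cA_2$ and
$\cC=\cA_1\circ\cB_1$; in the same way $\cD=\cA_2\circ\cB_2$. As $\cA$
is irreducible, it equals $\cA_1$ or $\cA_2$. So an irreducible factor
of $\cC\circ\cD$ is a factor of $\cC$ or of $\cD$.

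Now let $\cP=\cP_1\circ\cdots\circ\cP_m=\cQ_1\circ\cdots\circ\cQ_n$,
with all factors irreducible. By repeated use of the last paragraph,
$\cP_1$ is a factor of some $\cQ_j$, and hence equals it. Cancel this
factor and continue. The two sides run out together, since a non-empty
product of irreducibles contains $K_1$ and so is not $\cE$.
\end{proof}

To prove the Splitting Lemma we colour a countable graph, using the
compactness argument of de Bruijn and Erd\H{o}s~\cite{BE}.

\begin{lemma}\label{compact}
Let $\cC,\cD$ be induced-hereditary, and let $Z$ be a countable graph
whose finite induced subgraphs all lie in $\cC\circ\cD$. Then $V(Z)$
can be coloured red and blue so that every finite set of red vertices
induces a graph in $\cC$, and every finite set of blue vertices induces
a graph in $\cD$.
\end{lemma}

\begin{proof}
Enumerate $V(Z)$. The first $t$ vertices have a finite, non-zero number
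of such colourings, and each restricts to such a colouring of the first
$t-1$. Apply K\"onig's Lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split} for $\Lc$]
Let $X$ and $Y$ be the unions of generating chains for $\cA$ and $\cB$.
The finite subgraphs of these countable graphs form exactly $\cA$ and
$\cB$, respectively. Colour $Z=X+Y$ as in Lemma~\ref{compact}. Let
$\cA_1$ and $\cA_2$ consist of the finite subgraphs of the red and blue
parts of $X$, respectively, and define $\cB_1,\cB_2$ from $Y$ in the
same way. These four properties are in $\Lc$, and the first two
inclusions are immediate. A graph in $\cA_1\circ\cB_1$ is isomorphic to
a subgraph of the red part of $X+Y$, so it is in $\cC$. Likewise
$\cA_2\circ\cB_2\subseteq\cD$.
\end{proof}

\section{Unique factorisation for additive induced-hereditary
properties}\label{sec-add}

Only the Splitting Lemma remains to be proved. The join is now replaced
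by a graph in which every finite pattern of edges between the two sides
occurs infinitely often.

\begin{proof}[Proof of Lemma \ref{split} for $\La$]
Fix one graph of each isomorphism type. Let $X$ be the disjoint union
of $\aleph_0$ copies of each graph in $\cA$. For every $H\in\cB$ and
every finite set $N\subseteq V(H)\times V(X)$, add $\aleph_0$ new
copies of $H$, and in each of them join the copy of $h$ to $x$ exactly
when $(h,x)\in N$. We say that these copies are \emph{attached by} $N$,
and that their \emph{trace} on a set $T\subseteq V(X)$ is
$N\cap(V(H)\times T)$. No other edges are added.

The resulting graph $Z$ is countable. Since $\cA$ and $\cB$ are in
$\La$, its finite induced subgraphs lie in
$\cA\circ\cB\subseteq\cC\circ\cD$. Colour $Z$ as in
Lemma~\ref{compact}. Each copy used in the construction then determines
a red--blue colouring of the graph it was copied from.

For each $G\in\cA$, choose a colouring $\alpha_G$ that occurs on
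infinitely many of its copies in $X$. For the graphs in $\cB$ we choose
more carefully.

\medskip\noindent
\textbf{Claim.} \emph{For each $H\in\cB$ there are a colouring
$\beta_H$ and a finite set $S_H\subseteq V(X)$ such that, for every
finite $T\subseteq V(X)\setminus S_H$ and every
$N\subseteq V(H)\times T$, infinitely many attached copies of $H$ have
colouring $\beta_H$ and trace $N$ on $T$.}

\medskip
Suppose not, and let $\beta_1,\dots,\beta_r$ be all the colourings of
$H$. For $i=1,\dots,r$ in turn, the assertion fails for $\beta_i$ and
the set $T_1\cup\dots\cup T_{i-1}$. This gives a finite set $T_i$,
disjoint from the earlier ones, and $N_i\subseteq V(H)\times T_i$, such
that only finitely many copies have colouring $\beta_i$ and trace $N_i$
on $T_i$. But the copies attached by $N_1\cup\dots\cup N_r$ have trace
$N_i$ on $T_i$ for every $i$, and infinitely many of them have the same
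colouring. This contradiction proves the Claim.

\medskip
Let $\cA_1$ be the smallest member of $\La$ that contains the red part
of every $G\in\cA$ under $\alpha_G$. It consists of the induced
subgraphs of disjoint unions of these red parts. Define $\cA_2$ from
the blue parts, and $\cB_1,\cB_2$ similarly from the colourings
$\beta_H$. Clearly $\cA\subseteq\cA_1\circ\cA_2$ and
$\cB\subseteq\cB_1\circ\cB_2$.

Let $F\in\cA_1\circ\cB_1$. Then $V(F)$ has a partition $(V,W)$ such
that $F[V]$ is induced by red vertices in a disjoint union of graphs
$G_1,\dots,G_p\in\cA$, coloured by the $\alpha_{G_i}$, and $F[W]$ is
induced by red vertices in a disjoint union of graphs
$H_1,\dots,H_q\in\cB$, coloured by the $\beta_{H_j}$. Choose distinct
copies of $G_1,\dots,G_p$ in $X$ that have these colourings and avoid
the finite set $S_{H_1}\cup\dots\cup S_{H_q}$. This identifies $V$ with
a set $T$ of red vertices of $X$. Let $N_j\subseteq V(H_j)\times T$
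record the edges of $F$ between $W\cap V(H_j)$ and $V$. By the Claim we
can choose distinct attached copies of $H_1,\dots,H_q$, the $j$th
having colouring $\beta_{H_j}$ and trace $N_j$ on $T$.

There are no edges between different attached copies, so we have found
$F$ as an induced subgraph of $Z$ on red vertices. Hence $F\in\cC$.
The same argument in blue gives $\cA_2\circ\cB_2\subseteq\cD$.
\end{proof}

Theorem~\ref{unique} is now established for $\La$, where
$\delta(\cP)=dec(\cP)$. Together with Theorem~\ref{exist}, it gives the
main result.

\begin{ufta}\label{uft-a}
Every non-trivial $\cP\in\La$ is a product of irreducible members of
$\La$. The factors are unique up to order, and there are $dec(\cP)$ of
them. \hfill$\square$
\end{ufta}

\section{Related results}\label{sec-rel}

It was asserted in~\cite{MSV} that, when an additive hereditary
property is written as a product of hereditary properties, the factors
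are additive. Farrugia and Richter~\cite[Section~6]{FR} pointed out a
gap in the argument. We can prove the assertion because the Splitting
Lemma does not require $\cC$ and $\cD$ to lie in $\LL$. Write $[\cQ]$
for the closure of $\cQ$ under subgraphs, which is additive if $\cQ$
is, and $[G]$ for the set of subgraphs of $G$.

\begin{proposition}\label{factors}
Let $\cP=\cQ\circ\cR$ be non-trivial, additive and hereditary.
\begin{itemize}
\item[A.] If $\cQ$ and $\cR$ are hereditary, then they are additive.
\item[B.] If $\cQ$ and $\cR$ are in $\La$, then they are
hereditary~\cite{FR}.
\end{itemize}
\end{proposition}

\begin{proof}
By symmetry we need only consider $\cQ$.

A. Splitting $\cP\circ\cE\subseteq\cQ\circ\cR$ in $\La$ gives additive
properties $\cA_1\subseteq\cQ$ and $\cA_2\subseteq\cR$ with
$\cP\subseteq\cA_1\circ\cA_2$. Then $[\cA_1]\subseteq\cQ$ and
$[\cA_2]\subseteq\cR$ are additive hereditary, and so are in $\Lc$. For
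any $G\in\cQ$ we have
$[G]\circ[\cA_2]\subseteq\cP\subseteq[\cA_1]\circ[\cA_2]$, and
cancellation in $\Lc$ gives $G\in[\cA_1]$. Thus $\cQ=[\cA_1]$.

B. Every graph in $[\cQ]\circ\cR$ is a subgraph of one in
$\cQ\circ\cR=\cP$, so $[\cQ]\circ\cR\subseteq\cQ\circ\cR$. Cancellation
in $\La$ gives $[\cQ]=\cQ$.
\end{proof}

So the factorisations of $\cP$ in $\La$, in $\Lc$, and into additive
hereditary properties are all the same. Theorems~\ref{uft-c}
and~\ref{uft-a} now give the additive hereditary form of the theorem.

\begin{corollary}[{\cite{FR}}]
A non-trivial additive hereditary property $\cP$ is a product of
irreducible additive hereditary properties. The factors are unique up
to order, and there are $dc(\cP)=dec(\cP)$ of them. \hfill$\square$
\end{corollary}

Farrugia and Richter also ask whether Proposition~\ref{factors}.A
remains true with ``induced-hereditary'' in place of ``hereditary''
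throughout. Our argument does not decide this. It would be enough to
show that, for $\cA,\cB\in\La$ with $\cB\ne\cU$, every
induced-hereditary $\cQ$ with $\cQ\circ\cB\subseteq\cA\circ\cB$ is
contained in $\cA$.

\end{document}
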